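\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{K\"ahler cuts and the Bishop--Gromov inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the bisectional curvature of a complete K\"ahler manifold is bounded
below, the volume of a ball, divided by that of a ball in the complex
space form, does not increase with the radius. Whether a lower bound on
the holomorphic sectional curvature has the same effect has been an open
question. We show that it does not. For all large $n$, both
$\mathbb{C}^n$ and every projective toric $n$-fold carry complete K\"ahler
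metrics of positive holomorphic sectional curvature for which this ratio
grows, between two radii, by a factor exponential in $n$. The metrics are
obtained by K\"ahler cutting.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete K\"ahler manifold of complex dimension $n$, let $H$
be its holomorphic sectional curvature, and let $V(r)$ be the volume of
the ball of radius $r$ about a point $p$. Write $V_\kappa(r)$ for the same
quantity in the simply connected complex space form with $H\equiv4\kappa$.
The \emph{Bishop--Gromov inequality}, in its K\"ahler form, is the
assertion that
\begin{equation}\label{BG}
\frac{V(R)}{V_\kappa(R)}\le \frac{V(r)}{V_\kappa(r)}
\qquad\text{for } 0<r<R .
\end{equation}
Li and Wang \cite{LW} proved it when the bisectional curvature of $M$ is
at least that of the model. Ni and Zheng \cite{NZ} showed that it is
enough to have $H\ge4\kappa$ together with the model lower bound on the
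orthogonal Ricci curvature. For $\kappa>0$ the latter may be replaced by
the model lower bound on the Ricci curvature \cite{FXY}.

The subject of this paper is whether $H\ge 4\kappa$ suffices by itself.
The problem of volume comparison under this hypothesis was pointed out,
for $\kappa=0$, by G.~Liu in the introduction to \cite{Liu}, and was taken
up for $\kappa>0$ by Xiong and Yang \cite{XY}. The evidence has been
favorable. The hypothesis gives the sharp diameter bound \cite{Ts}, and
sharp monotonicity formulas for the growth of holomorphic functions
\cite{Liu}. For $\kappa>0$ it has recently been shown to give the sharp
upper bound for the total volume \cite{DS} and the sharp lower bound for
the first eigenvalue \cite{FWY}.

Our main result is that (\ref{BG}) is nevertheless false under this
hypothesis, for every $\kappa$. We will find absolute constants $\gamma>1$
and $n_0$ with the following property. If $n\ge n_0$, then $\C^n$, as well
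as every projective toric $n$-fold, has a complete K\"ahler metric with
$H>0$ such that
\begin{equation}\label{fail}
\frac{V(R)}{R^{2n}}\ \ge\ \gamma^n\,\frac{V(r)}{r^{2n}}
\end{equation}
for some $p$ and some $r<R$. In the compact case, which includes
$\C\mathbb{P}^n$, the K\"ahler class may be prescribed. On $\C^n$ one may
ask either that the volume growth be Euclidean, or that (\ref{fail}) occur
along a sequence of radii tending to infinity. Thus (\ref{BG}) cannot be
rescued by inserting a constant independent of the dimension, nor by
restricting to large balls. We do not estimate $n_0$, and we leave the
dimensions $2\le n<n_0$ undecided. Our results also do not bear on the
weaker inequality $V\le V_\kappa$.

The tool is the K\"ahler cut of Burns, Guillemin and Lerman \cite{BGL},
the K\"ahler version of the symplectic cut of \cite{Le}. Their observation
is that the open part of a cut can be identified with a subset of the
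uncut space in two ways, one symplectic and one holomorphic, and that the
two differ by a gradient flow run for a time depending on the moment map.
In the toric setting this lets one change distances while keeping both the
volume form and the isomorphism class of the complex manifold. Moreover,
reduction preserves the condition $H\ge0$. This is due to Kobayashi
\cite{Ko}, and S.~Zhang \cite{Zh} used it to put metrics with $H>0$ on all
projective toric manifolds. Zhang's metrics do satisfy (\ref{BG}), with
$\kappa=0$, at the fixed points of the torus. The new ingredient here is a
potential in two variables, not of that type, whose distance function
misbehaves along a single ray. Cutting by a toric manifold of large
dimension moves nearly all the volume to a neighborhood of that ray.

The paper is arranged as follows. In \S~2 we describe cuts by toric
manifolds in terms of potentials and express the curvature condition as a
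linear inequality. The planar potential is constructed in \S~3, and its
distance function is estimated in \S~4. In \S~5 we prove the assertions
above and discuss two classes of metrics for which (\ref{BG}) does hold.

\section{Cuts by toric manifolds}

Throughout, $X$ is either $\C^n$ or a projective toric $n$-fold with a
chosen K\"ahler class. Let $\omega$ be the flat K\"ahler form in the first
case and the form given by Delzant's construction in the second. Let
$\mu:X\to\R^n$ be the moment map and
$$
\Delta=\mu(X)=\{x\mid \ell_1(x)\ge0,\dots,\ell_d(x)\ge0\},
$$
where the $\ell_j$ are affine functions with primitive integral slopes,
one for each facet. Over the interior of $\Delta$ there are coordinates
$(x,\theta)$, with $\theta\in\mathbb{T}^n=(\R/2\pi\mathbb{Z})^n$, in which
$\omega=\sum dx_j\wedge d\theta_j$. A function $u(x)$ whose Hessian
$\Hess u=\sum u_{jk}dx_jdx_k$ is positive definite determines a K\"ahler
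metric
\begin{equation}\label{metric}
g_u=\sum u_{jk}\,dx_j\,dx_k+\sum u^{jk}\,d\theta_j\,d\theta_k
\end{equation}
with K\"ahler form $\omega$ and holomorphic coordinates
$z_j=\partial u/\partial x_j+\sqrt{-1}\,\theta_j$. Its volume form is
$dx\,d\theta$, whatever $u$ may be. Put $L(a)=a\log a$. The original metric
of $X$ has the potential
$$
u_0=\tfrac12\sum L(\ell_j).
$$
(See \cite{Gu} and \cite{Ab} for all of this.)

Suppose that $h$ has positive definite Hessian on a neighborhood $\Omega$
of $\Delta$. The cut of $(\Omega\times\mathbb{T}^n,g_h)$ by $X$, in the
sense of \cite[\S~5]{BGL}, is obtained by equating the two moment maps and
dividing by the torus. Its holomorphic coordinates are the sums of those
of the factors, so its potential is $u_0+h$ (compare \cite{CDG}). We need
to allow $h$ to be merely convex. The next lemma is well known, at least
for compact $X$ \cite{Ab}, and we prove it by means of the map introduced
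in \cite{BGL}. Smoothness on a closed set will always mean smoothness up
to the boundary.

\begin{lemma}\label{cut}
Let $h$ be smooth and convex on $\Delta$, and let $u=u_0+h$. Then $g_u$
extends to a complete K\"ahler metric on $X$ with K\"ahler form $\omega$.
Its complex structure is carried to the original one by an equivariant
diffeomorphism isotopic to the identity.
\end{lemma}

\begin{proof}
The gradients $\nabla\mu_j$, taken in the original metric, generate the
noncompact part of the action of $(\C^*)^n$. Set
$$
\Phi(q)=\exp\Big(\sum h_j(\mu(q))\,\nabla\mu_j\Big)(q),
\qquad h_j=\partial h/\partial x_j .
$$
The derivative of $\Phi$ at $q$ is that of an element of $(\C^*)^n$,
composed with the positive definite operator
$I+\sum h_{jk}\nabla\mu_j\otimes d\mu_k$. So $\Phi$ is a local
diffeomorphism. It preserves the complex orbit lying over each open face
of $\Delta$. In logarithmic coordinates on that orbit, it takes the
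gradient of the restriction of $u_0$ to the face to the gradient of the
restriction of $u$. Both restrictions are strictly convex, have infinite
slope at the boundary of the face, and grow superlinearly if the face is
unbounded. Hence both gradient maps are bijections onto a vector space,
and $\Phi$ is a diffeomorphism. Replacing $h$ by $ah$, $0\le a\le1$, gives
the isotopy.

Let $J$ be the pull-back of the original complex structure by $\Phi$. The
tensor $\omega(\cdot,J\cdot)$ is smooth and nondegenerate on $X$ and equals
$g_u$ on a dense set, so it is a K\"ahler metric. If $X=\C^n$ then
$g_u\ge\sum dx_j^2/(2x_j)$, so the proper function $(\sum x_j)^{1/2}$ is
Lipschitz. This gives completeness.
\end{proof}

We turn to the curvature. For a positive semidefinite real symmetric
matrix $A$ and a real vector $w$, let
$D_A=\sum A_{jk}\partial_j\partial_k$ and $D_w=\sum w_j\partial_j$, and put
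\begin{equation}\label{Q}
Q_u(A,w)=D_A^2u+4D_AD_wu+2D_w^2u .
\end{equation}
The letter $A$ will always stand for such a matrix.

\begin{definition}
A smooth function $u$ on a convex set is \emph{admissible} if
$Q_u(A,w)\ge0$ at every point, for all $A$ and $w$.
\end{definition}

Taking $A=0$ shows that admissible functions are convex. The expression
(\ref{Q}) is linear in $u$ and vanishes on affine functions. If $\Pi$ is
an affine map with linear part $P$, then
$Q_{u\circ\Pi}(A,w)=Q_u(PAP^{T},Pw)$. So admissibility is preserved by
positive linear combinations and by affine pull-backs. For a positive
affine function $\ell$ one computes
\begin{equation}\label{QL}
Q_{L(\ell)}(A,w)=\frac2\ell\Big(d\ell(w)-\frac{A(d\ell,d\ell)}{\ell}\Big)^2,
\end{equation}
and therefore $L(\ell)$ is admissible.

To relate $Q_u$ to $H$, let $\varphi$ be the Legendre transform of $u$,
regarded as a function of $\operatorname{Re}z$, so that
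$g_u=\sum\varphi_{jk}dz_jd\bar z_k$. After a linear change of variables we
may assume that $u_{jk}=\delta_{jk}$ at a given point. Differentiating the
relation $\varphi_{jk}=u^{jk}$, we find that at this point
$\varphi_{jkl}=-u_{jkl}$ and
$$
\varphi_{jklm}=-u_{jklm}+\sum_i
\big(u_{ijk}u_{ilm}+u_{ijl}u_{ikm}+u_{ijm}u_{ikl}\big).
$$
For $v\in\C^n$ the curvature $R(v,\bar v,v,\bar v)$ is a fixed positive
multiple of
$$
-\varphi_{vv\bar v\bar v}+\sum_i|\varphi_{ivv}|^2
= u_{vv\bar v\bar v}-2\sum_i u_{iv\bar v}^2 .
$$
With $A_{jk}=\operatorname{Re}(v_j\bar v_k)$, the right side is the minimum
of $Q_u(A,w)$ over $w$. Thus, up to a positive numerical factor,
\begin{equation}\label{H}
H(v)=\min_w\,Q_u(A,w)\big/(D_Au)^2 .
\end{equation}

Let $u_*=u_0$ if $X$ is compact. If $X=\C^n$, let
$u_*=u_0+\frac12L(\ell_0)$, where $\ell_0=1+x_1+\dots+x_n$. For compact $X$
and $h=0$ the following is a theorem of \cite{Zh}.

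\begin{lemma}\label{pos}
If $h$ is smooth and admissible on $\Delta$, then the metric with
potential $u=u_*+h$ has $H>0$ everywhere on $X$.
\end{lemma}

\begin{proof}
Put $a_j=A(d\ell_j,d\ell_j)$, $b_j=d\ell_j(w)-a_j/\ell_j$ and
$\tau=\sum_{j\ge1}a_j/\ell_j$. By (\ref{QL}),
$Q_u\ge Q_{u_*}=\sum b_j^2/\ell_j$.

If $X$ is compact, there are $c_j>0$ with $\sum c_jd\ell_j=0$, and then
$-\sum c_jb_j=\sum c_ja_j/\ell_j$. If $X=\C^n$, then
$a_0\le(\sum_{j\ge1}\sqrt{a_j})^2\le(\ell_0-1)\tau$, and so
$$
b_0-\sum_{j\ge1}b_j=\tau-a_0/\ell_0\ge\tau/\ell_0 .
$$
In either case, on a bounded part of the interior of $\Delta$ we get
$Q_u\ge c\tau^2$ with $c>0$. On the same set $D_Au\le C\tau$. By (\ref{H}),
$H$ has a positive lower bound over this set, and the lemma follows by
continuity.
\end{proof}

\section{Admissible functions in the plane}

From now on $(s,y)$ are coordinates on $\R^2$, and
$$
A=\begin{pmatrix}a&b\\ b&c\end{pmatrix},\qquad w=(w_1,w_2).
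$$
Since $A\ge0$, we have $b=0$ whenever $ac=0$. As $Q_u$ is a quadratic form
in the pair $(A,w)$, its sign can be tested on pairs of norm one. We will
use the following elementary fact three times.

\medskip

\noindent$(*)$ \emph{If $P$ and $Q$ are continuous on a compact set,
$Q\ge0$, and $P>0$ wherever $Q=0$, then $P+KQ>0$ for all sufficiently large
$K$.}

\medskip

Given $\sigma>0$ and $\eps>0$, define on the region $s<1$, $y\ge0$ the
functions
\begin{equation}\label{F}
t=1-s,\qquad \xi=\frac{y+\sigma}{t},\qquad
F=t\,\xi^2+\eps\,\sigma^2\,\frac{e^{-\xi}}{t},
\end{equation}
and the Riemannian metric
\begin{equation}\label{k}
k=t\,d\xi^2+\eps\,\sigma^2e^{-\xi}\,t^{-3}\,ds^2 .
\end{equation}
The level sets of $\xi$ are the lines through the point $(1,-\sigma)$, and
the first term of $F$ is affine on each of them.

\begin{lemma}\label{model}
There is an $\eps\in(0,\frac13]$ such that, for every $\sigma>0$,
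\begin{enumerate}
\item $Q_F(A,w)>0$ whenever $w_1\ge0$ and $(A,w)\ne0$;
\item $k\le\Hess F\le4k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first the functions
$$
U=\frac{y^2}{1-s},\qquad G=\frac{e^{-y/(1-s)}}{1-s}
$$
at the origin. The only nonzero derivatives of $U$ of order at most four
there are $U_{yy}=2$, $U_{syy}=2$ and $U_{ssyy}=4$. Hence
$$
Q_U=4(w_2+2b)^2+8c\,(a+w_1).
$$
For $w_1\ge0$ this is nonnegative, and it vanishes in just two cases. The
first is $b=c=w_2=0$, and then $Q_G=24a^2+24aw_1+4w_1^2$. The second is
$a=b=w_1=w_2=0$, and then $Q_G=c^2$. In both cases $Q_G>0$ unless
$(A,w)=0$. By $(*)$ there is an $\eps\in(0,\frac13]$ such that
\begin{equation}\label{UG}
Q_U+\eps'Q_G>0\quad\text{for } 0<\eps'\le\eps,\ w_1\ge0,\ (A,w)\ne0 .
\end{equation}

Now take any point of the region, and let $s_0,t_0,\xi_0$ be the values of
$s,t,\xi$ there. Introduce the affine coordinates
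$$
\tilde s=(s-s_0)/t_0,\qquad \tilde y=(y+\sigma-\xi_0t)/t_0,
$$
which are centered at the point. Then $t=t_0(1-\tilde s)$ and
$\xi=\xi_0+\tilde y/(1-\tilde s)$. Up to an affine function, therefore,
$$
F=t_0\,(U+\eps'G)(\tilde s,\tilde y),\qquad
\eps'=\eps(\sigma/t_0)^2e^{-\xi_0}\le\eps\,\xi_0^2e^{-\xi_0}\le\eps .
$$
The change of coordinates preserves the sign of $w_1$, so (1) follows from
(\ref{UG}). At the chosen point we have
$k=t_0(d\tilde y^2+\eps'd\tilde s^2)$ and
$$
\Hess F=t_0\big(2\,d\tilde y^2+
\eps'(2\,d\tilde s^2-4\,d\tilde s\,d\tilde y+d\tilde y^2)\big).
$$
The form multiplying $\eps'$ lies between $d\tilde s^2-3\,d\tilde y^2$ and
$4\,d\tilde s^2+3\,d\tilde y^2$. Since $\eps'\le\frac13$, this gives (2).
\end{proof}

We fix this $\eps$. The restriction $w_1\ge0$ can be removed by adding a
large multiple of $L(s)$. This is the familiar device of enlarging the base
of a fibration, as in \cite{Hi} and \cite{AHZ}. At the same time we extend
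the resulting function to the wedge
$$
W=\{(s,y)\mid 0\le y\le s\}.
$$

\begin{lemma}\label{ext}
Let $\sigma>0$ and $0<s_3<1$. There is a smooth function $E$ on $W$, equal
to $F$ for $s\le s_3$, such that $KL(s)+E$ is admissible on $W-\{0\}$ for
all sufficiently large $K$. For $s\ge4$ it is, up to an affine function, a
positive combination of $L(2+s)$, $L(1+y)$ and $L(2+y)$.
\end{lemma}

\begin{proof}
Let $\chi(s)$ be a cutoff function with values in $[0,1]$ which equals $1$
near $[0,s_3]$ and has compact support in $[0,1)$. Put
$$
F_\infty=L(1+y)+L(2+y),\qquad F_1=\chi F+(1-\chi)F_\infty .
$$
The tangent to the graph of $s^2/(s+2)$ at $s=4$ meets the axis at
$s=1>s_3$. So there is a smooth function $\beta$ on $[0,\infty)$ which
vanishes on $[0,s_3]$, has $\beta''>0$ on $(s_3,\infty)$, and equals
$s^2/(s+2)$ for $s\ge4$. Define $B(s)$ by $s^2B''=\beta$ and $B=0$ on
$[0,s_3]$. For $s\ge4$ it differs from $L(2+s)$ by an affine function.

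Let $Z$ be the compact set of all $(s,y,A,w)$ with $(s,y)\in W$, $s\le4$
and $(A,w)$ of norm one. Let $\Sigma\subset Z$ be the zero set of
$$
N=(sw_1-a)^2+\min(w_1,0)^2 .
$$
On $\Sigma$ we have
$$
Q_B=w_1^2\,(s^2B''''+4sB'''+2B'')=w_1^2\,\beta''\ge0,
$$
with equality only if $s\le s_3$ or $w_1=0$. If $s\le s_3$, then
$Q_{F_1}=Q_F>0$ by Lemma~\ref{model}. If $w_1=0$, then $a=b=0$, so only
$y$-derivatives occur in (\ref{Q}), and
$Q_{F_1}=\chi Q_F+(1-\chi)Q_{F_\infty}$. This is again positive, because by
(\ref{QL}) the vanishing of $Q_{F_\infty}$ would require
$w_2=c/(1+y)=c/(2+y)$, that is, $c=w_2=0$. By $(*)$ we may choose
$\Lambda>0$ so that $E=F_1+\Lambda B$ has $Q_E>0$ on $\Sigma$.

For $0<s\le4$, formula (\ref{QL}) shows that $Q_{L(s)}$ is at least
$\frac1{32}(sw_1-a)^2$ and also at least $\frac12\min(w_1,0)^2$. Hence
$Q_{L(s)}\ge N/64$. By $(*)$ once more, $Q_E+KN/64>0$ on $Z$ for large $K$.
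This proves admissibility for $s\le4$. For $s\ge4$ it follows from
(\ref{QL}).
\end{proof}

\section{Distances}

We now measure Lipschitz paths in $W$ by the Hessian of $KL(s)+E$. Put
$$
s_1=1-\sigma,\qquad s_2=1-\sigma/20,\qquad s_3=1-\sigma/40,\qquad
\alpha=\eps e^{-4}/8 .
$$
We will choose $\sigma$ small, then take $E$ from Lemma~\ref{ext}, and then
choose $K$ large. For $s\le s_3$, Lemma~\ref{model} gives
\begin{equation}\label{sandwich}
K\frac{ds^2}{s}+k\ \le\ \Hess\,(KL(s)+E)\ \le\ K\frac{ds^2}{s}+4k .
\end{equation}
To leading order the distance from the origin is $2\sqrt{Ks}$, and the
issue is the correction of order $1/\sqrt K$. The second term of (\ref{k})
slows down the lines on which $\xi$ is moderate, and has almost no effect
on those on which $\xi$ is large. Changing lines costs little if it is
spread over many scales of $t$. Now $\xi=1$ at $(s_1,0)$, whereas $\xi=20$
at the more distant point $(s_2,0)$. So the correction ought to be smaller
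at the second point. To make this precise, let
\begin{equation}\label{radii}
r_1=2\sqrt{Ks_1}+\frac{\alpha}{7\sqrt K},\qquad
r_2=2\sqrt{Ks_2}+\frac{\alpha}{8\sqrt K}.
\end{equation}
Since $s_1<s_2$, we have
\begin{equation}\label{ratio}
r_2/\sqrt{s_2}<r_1/\sqrt{s_1}.
\end{equation}

\begin{lemma}\label{upper}
If $\sigma$ is sufficiently small, independently of $K$, there is a path in
$W$ from the origin to $(s_2,0)$ of length less than $r_2$. On this path
$y=0$ for $s\le39/40$, and $y\le1/2$ throughout.
\end{lemma}

\begin{proof}
Assume $\sqrt\sigma<1/40$. Let $\psi(t)$ be the continuous function which
is $0$ for $t\ge1/40$, is $20$ for $t\le\sqrt\sigma$, and is affine in
$\log t$ in between. Consider the path $\Gamma$, parametrized by
$s=1-t\in[0,s_2]$, on which
$$
\xi=\max\big(\sigma/t,\ \psi(t)\big).
$$
Since $y=t\xi-\sigma$, this path has the stated endpoints and bounds, and it
lies in $W$. For $t\le\sqrt\sigma$ it follows the line $\xi=20$. Therefore
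\begin{align*}
\int k(\dot\Gamma,\dot\Gamma)\,ds
&\le(1+\eps)\int_{\sqrt\sigma}^1\frac{\sigma^2}{t^3}\,dt
+\int_{\sqrt\sigma}^{1/40}t\,\psi'^2\,dt
+\eps e^{-20}\int_{\sigma/20}^{\sqrt\sigma}\frac{\sigma^2}{t^3}\,dt\\
&\le\sigma+\frac{400}{\log\big(1/(40\sqrt\sigma)\big)}+200\,\eps e^{-20}.
\end{align*}
As $200e^{-20}<e^{-4}/128$, this is less than $\alpha/16$ for small
$\sigma$. By (\ref{sandwich}), the length of $\Gamma$ is at most
$$
\int_0^{s_2}\sqrt{K/s+4k(\dot\Gamma,\dot\Gamma)}\,ds
\le2\sqrt{Ks_2}+\frac2{\sqrt K}\int k(\dot\Gamma,\dot\Gamma)\,ds<r_2 .
$$
\end{proof}

We fix such a $\sigma$.

\begin{lemma}\label{lower}
If $K$ is sufficiently large, every path in $W$ from the origin to the set
$\{s-y\ge s_1\}$ has length at least $r_1$.
\end{lemma}

\begin{proof}
A path which reaches the line $t=\sigma/2$ has length at least
$2\sqrt{K(1-\sigma/2)}$, and this exceeds $r_1$ for large $K$. So assume
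that $t>\sigma/2$ along the path. At its endpoint $t+y\le\sigma$, whence
$t\le\sigma$, $y\le\sigma/2$ and $\xi\le3$.

Consider the longest terminal arc of the path on which $t\le2\sigma$ and
$\xi\le4$. It begins at a point where $t=2\sigma$ or $\xi=4$, so one of the
functions $t/\sigma$ and $\xi$ changes by at least $1$ along it. On this
arc (\ref{k}) gives
$$
k\ge\alpha\sigma\big(d\xi^2+d(t/\sigma)^2\big),
$$
so its $k$-length is at least $\sqrt{\alpha\sigma}$. Let $s'$ and $s''$ be
the values of $s$ at its initial and final points. Then $s''\ge s_1$, and
$$
m:=2\sqrt K\,\big|\sqrt{s''}-\sqrt{s'}\big|\le3\sigma\sqrt K .
$$
By (\ref{sandwich}) and Minkowski's inequality the arc has length at least
$\sqrt{m^2+\alpha\sigma}$. The rest of the path has length at least
$2\sqrt{Ks'}\ge2\sqrt{Ks_1}-m$. Finally
$$
\sqrt{m^2+\alpha\sigma}-m\ge\frac{\alpha\sigma}{2m+\sqrt{\alpha\sigma}}
\ge\frac{\alpha}{7\sqrt K}
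$$
as soon as $K\ge\alpha/\sigma$.
\end{proof}

It remains to remove the singularity at the origin. Write $z=s-y$, so that
$W$ is the quadrant $y,z\ge0$, and let $\Theta_2=dy^2/y+dz^2/z$.

\begin{thm}\label{plane}
There are a smooth admissible function $f$ on $W$ and numbers
$0<\zeta_1<\zeta_2$ and $0<\rho_1<\rho_2$ with the following properties,
where paths start at the origin, lie in $W$ and are measured by $\Hess f$.
\begin{enumerate}
\item Paths of length less than $\rho_1$ stay in $\{z<\zeta_1\}$.
\item Some path of length less than $\rho_2$ ends at the point $y=0$,
$z=\zeta_2$.
\item Paths of length less than $\rho_2$ stay in $\{s<1\}$.
\item The number $\gamma=\zeta_2\rho_1^2/(\zeta_1\rho_2^2)$ is greater than
$1$.
\item $\Hess f\le C_0\Theta_2$ for some constant $C_0$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose $K$ so large that Lemmas~\ref{ext} and \ref{lower} apply and
$r_2<2\sqrt{Ks_3}$. For $0<\delta<1/4$ let $f$ be the pull-back of
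$KL(s)+E$ by the translation $(s,y)\mapsto(s+\delta,y)$. It is smooth and
admissible on $W$. Let $\eta$ be the length of the segment from the origin
to $(\delta,0)$ with respect to $KL(s)+E$; it tends to zero with $\delta$.
Put
$$
\zeta_1=s_1-\delta,\qquad\zeta_2=s_2-\delta,\qquad
\rho_1=r_1-\eta,\qquad\rho_2=r_2 .
$$
Translating a path and prefixing this segment, we deduce (1) from
Lemma~\ref{lower}. In the same way (3) follows from (\ref{sandwich}) once
$r_2+\eta<2\sqrt{Ks_3}$. The path of Lemma~\ref{upper}, with the segment
deleted, lies in $W+(\delta,0)$, and this gives (2). Properties (1) and (2)
force $\rho_1<\rho_2$. For small $\delta$, (4) follows from (\ref{ratio}).
The bound (5) is clear on compact subsets of $W$. For $s\ge4$ it follows
from the last assertion of Lemma~\ref{ext}, since $ds^2/s\le\Theta_2$.
\end{proof}

\section{Volumes of balls}

Return to the manifold $X$ of \S~2, and let $p$ be a fixed point of the
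torus. Choose coordinates so that $\mu(p)=0$ and $\Delta$ agrees with the
positive orthant near the origin. After multiplying the K\"ahler class by
a constant, we may suppose that $\Delta$ contains $2S$, where
$$
S=\{x\mid x_j\ge0,\ x_1+\dots+x_n\le1\}.
$$
Let $\Theta=\sum dx_j^2/x_j$, and let $\Pi:\Delta\to W$ be the linear map
$$
y=x_1,\qquad z=x_2+\dots+x_n .
$$
By the Cauchy--Schwarz inequality $\Pi^*\Theta_2\le\Theta$. Over $\{s<1\}$
the map $\Pi\circ\mu$ pushes the volume form of (\ref{metric}) forward to
the Duistermaat--Heckman measure
\begin{equation}\label{DH}
(2\pi)^n\,\frac{z^{n-2}}{(n-2)!}\,dy\,dz .
\end{equation}
For large $n$, then, the volume of a ball is governed by the largest value
of $z$ on it, and this is what Theorem~\ref{plane} controls. The function
$f$ and the numbers $\zeta_i$, $\rho_i$ and $\gamma$ of that theorem do not
depend on $n$.

\begin{lemma}\label{vol}
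There is an integer $n_0$, and for each $C>0$ a number $\lambda(C)\ge1$,
with the following property. Let $n\ge n_0$ and $\lambda\ge\lambda(C)$. Let
$v-u_0$ be smooth and convex on $\Delta$, and suppose that
$\Hess v\le C\Theta$ in the interior of $S$. Then the metric with potential
$u=v+\lambda f\circ\Pi$ satisfies $(\ref{fail})$ at $p$, with
$r=\sqrt\lambda\rho_1$ and $R=\sqrt\lambda\rho_2$.
\end{lemma}

\begin{proof}
By (\ref{metric}) and continuity,
$g_u\ge\lambda(\Pi\circ\mu)^*\Hess f$ on all of $X$. By (1) and (3) of
Theorem~\ref{plane}, the ball of radius $r$ is mapped into
$\{z<\zeta_1,\ s<1\}$. Hence, by (\ref{DH}),
\begin{equation}\label{small}
V(r)\le(2\pi)^n\,\frac{\zeta_1^{\,n-1}}{(n-1)!}.
\end{equation}

Since $f$ is smooth on $W$, the path in (2) can be perturbed to a polygonal
path which starts at the origin, is otherwise in the interior of $W$, ends
at a point with $z>\zeta_2$, and still has length less than $\rho_2$. Let
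$O\subset\{y>0,\ z>\zeta_2\}$ be a small closed disk about its endpoint.
Appending a segment, we obtain a path to each point of $O$. If $O$ is small
enough, the lengths of these paths are at most some $\rho<\rho_2$. Their
$\Theta_2$-lengths are at most some $l<\infty$, and by (3) they lie in
$\{s<1\}$. None of these choices involves $n$.

Let $q=(x,\theta)$ be a point of the open orbit with $\Pi(x)\in O$, and put
$\nu=(x_2,\dots,x_n)/(x_2+\dots+x_n)$. Lift the path ending at $\Pi(x)$ to
$S$ by the map $(y,z)\mapsto(y,z\nu)$, which pulls $\Theta$ back to
$\Theta_2$. Then lift it to $X$, keeping $\theta$ constant. The result joins
$p$ to $q$ and has length at most $\sqrt\lambda\,\rho+\sqrt C\,l$. Choose
$\lambda(C)$ so that this is less than $\sqrt\lambda\rho_2$ for all
$\lambda\ge\lambda(C)$. Then (\ref{DH}) gives
\begin{equation}\label{large}
V(R)\ge(2\pi)^n\,|O|\,\frac{\zeta_2^{\,n-2}}{(n-2)!},
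\end{equation}
where $|O|$ is the area of $O$. From (\ref{small}) and (\ref{large}),
$$
\frac{V(R)/R^{2n}}{V(r)/r^{2n}}\ \ge\
(n-1)\,|O|\,\frac{\zeta_1}{\zeta_2^2}\,\gamma^n .
$$
It suffices to take $n_0\ge2$ with $(n_0-1)|O|\zeta_1\ge\zeta_2^2$.
\end{proof}

The results announced in \S~1 now follow quickly.

\begin{thm}\label{main}
Let $n\ge n_0$, let $X$ be $\C^n$ or a projective toric $n$-fold, and let
$p$ be a fixed point of the torus. Then $X$ has a complete invariant
K\"ahler metric with $H>0$ for which the balls about $p$ satisfy
$$
\frac{V(R)}{R^{2n}}\ \ge\ \gamma^n\,\frac{V(r)}{r^{2n}}
$$
for some $0<r<R$. If $X$ is compact, the metric can be taken in any
K\"ahler class. If $X=\C^n$, it can be taken to have Euclidean volume
growth.
\end{thm}

\begin{proof}
The conclusion is unaffected by rescaling, so we may assume
$2S\subset\Delta$. The facets which miss the origin then miss $S$, and so
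$\Hess u_*\le C\Theta$ on $S$ for some $C$. Let
$$
u=u_*+\lambda(C)\,f\circ\Pi .
$$
The function $f\circ\Pi$ is smooth and admissible on $\Delta$. By
Lemma~\ref{cut}, $g_u$ defines a complete K\"ahler metric on the complex
manifold $X$, in the given class. It has $H>0$ by Lemma~\ref{pos}, and it
satisfies the inequality by Lemma~\ref{vol}.

If $X=\C^n$, then (5) of Theorem~\ref{plane} gives $\Hess u\le C'\Theta$ on
the whole orthant. Following a ray, we see that a point over $x$ is at
distance at most $2(C'\sum x_j)^{1/2}$ from $p$. Hence $V(r)/r^{2n}$ has a
positive lower bound.
\end{proof}

\begin{corollary}
Let $\kappa\in\R$ and $n\ge n_0$. Every projective toric $n$-fold has a
K\"ahler metric with $H>4\kappa$ which violates $(\ref{BG})$.
\end{corollary}

\begin{proof}
Multiply the metric of Theorem~\ref{main} by a constant tending to zero.
The minimum of $H$ tends to infinity, the two radii tend to zero, and
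(\ref{fail}) is preserved. Since $V_\kappa(r)/V_0(r)\to1$ as $r\to0$, the
inequality (\ref{BG}) eventually fails.
\end{proof}

By cutting infinitely many times one can make the failure recur.

\begin{thm}
For $n\ge n_0$ there is a complete K\"ahler metric on $\C^n$ with $H>0$ for
which $(\ref{fail})$ holds along a sequence of pairs $r<R$ with
$r\to\infty$ and $R/r$ constant.
\end{thm}

\begin{proof}
Let $\hat f$ be $f\circ\Pi$ minus its first order Taylor polynomial at the
origin. Define numbers $\lambda_j$ inductively, and functions $h_j$, by
$$
C_j=2+C_0\sum_{i<j}\lambda_i,\qquad \lambda_j=\lambda(C_j),\qquad
h_j(x)=\lambda_jm_j\hat f(x/m_j),
$$
where $j\ge1$ and the $m_j$ are still to be chosen. Whatever $m_j$ is, $h_j$
is admissible and $\Hess h_j\le C_0\lambda_j\Theta$. As $m_j\to\infty$, the
function $h_j$ tends to zero with all its derivatives on compact sets. So,
starting from $m_0=1$, we can choose $m_j\ge2m_{j-1}$ in such a way that
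$\|h_j\|_{C^j}\le2^{-j}$ and $\Hess h_j\le2^{-j}\Theta$ on $m_{j-1}S$.

The sum $\sum h_j$ is then smooth and admissible, so $u=u_*+\sum h_j$
defines a complete K\"ahler metric on $\C^n$ with $H>0$. Since
$\Hess u_*\le\Theta$, we have $\Hess(u-h_j)\le C_j\Theta$ on $m_jS$. The
metric $g_u/m_j$ has the potential $u(m_jx)/m_j$. Up to an affine function
this is $v+\lambda_jf\circ\Pi$, where $v-u_0$ is smooth and convex and
$\Hess v\le C_j\Theta$ on $S$. By Lemma~\ref{vol}, $g_u$ satisfies
(\ref{fail}) with $r=\rho_1\sqrt{\lambda_jm_j}$ and
$R=\rho_2\sqrt{\lambda_jm_j}$.
\end{proof}

Two examples will explain why this phenomenon is invisible in the most
familiar toric metrics. In both, the distance from $p$ to a point over $x$
is the distance from $0$ to $x$ in the metric $\Hess u$ on $\Delta$.

\medskip

\noindent{\bf Example 1.} Suppose that $u$ is a positive combination of
functions $L(\ell)$, with each $\ell$ affine and nonnegative on $\Delta$.
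This covers the metrics of \cite{Zh}. For $0<\tau<1$ we have
$\ell(\tau x)\ge\tau\ell(x)$, so the map $x\mapsto\tau x$ multiplies lengths
by at most $\sqrt\tau$. Hence $V(\sqrt\tau\,r)\ge\tau^nV(r)$, which is
(\ref{BG}) for $\kappa=0$. By contrast, the first term of (\ref{F}) is
$$
t\xi^2=\lim_{\delta\to0}\delta^{-2}
\big[L(t+\delta(y+\sigma))+L(t-\delta(y+\sigma))-2L(t)\big],
$$
and here one coefficient is negative.

\medskip

\noindent{\bf Example 2.} On $\C^n$ and $\C\mathbb{P}^n$ the metrics of
Theorem~\ref{main} are invariant under $U(1)\times U(n-1)$. This group
cannot be enlarged to $U(n)$. Indeed, let $g_u$ be $U(n)$-invariant with
$H\ge0$, and let $b(s)$ be the restriction of $u$ to a ray from the origin
through the interior of $\Delta$. By (\ref{H}) we have
$b''''b''\ge2(b''')^2$, so the positive function $1/b''$ is concave, and
$sb''(s)$ is nondecreasing. Thus $x\mapsto\tau x$ multiplies lengths along
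rays by at most $\sqrt\tau$. By symmetry the rays are minimizing, and the
argument of Example~1 shows that $V(r)/r^{2n}$ is nonincreasing.

\end{document}
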